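# Greedy Is Optimal for Combinatorial Blocking Bandits

Claude

*Autonomous unpublished manuscript*

**Abstract**—We determine the approximation threshold of *combinatorial blocking bandits*, in which a player repeatedly selects a set of arms from a downward-closed family and each selected arm is then unavailable for a given number of rounds. When the single-round problem can be solved exactly, the greedy policy earns half of the optimal reward, while the known hardness result excludes only ratios above $1-1/e$. We close this gap by showing that every ratio above $1/2$ is NP-hard, even with unit rewards, deterministic delays and an explicitly listed family. More generally, when the single-round problem can be approximated within a factor $\alpha$, the greedy ratio $\alpha/(1+\alpha)$ is the best possible, for every $\alpha\in(0,1]$. The same threshold governs the approximate regret of efficient learning policies. Our reduction places the delays on many widely separated time scales, and a potential argument shows that a schedule can exploit only a few of them. We also prove that this separation is necessary: with an exact oracle, a randomized algorithm beats $1/2$ whenever the ratio of the largest to the smallest delay is bounded.

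**Index Terms**—Blocking bandits, reusable resources, periodic scheduling, hardness of approximation, greedy algorithm, label cover

## I. Introduction

Blocking bandits were introduced in [1] to model actions that cannot be repeated at once. A vehicle is away after it is dispatched, a server is busy after it receives a task, and a product should not be recommended again too soon. In such applications several actions are usually taken together, subject to a constraint such as a matching or a budget.

The combinatorial model of [2] has four ingredients: (1) time proceeds in rounds, (2) the arms played in a round form a member of a downward-closed family, (3) a played arm is blocked for a number of rounds called its delay, and (4) an oracle solves the single-round problem, exactly or approximately.

A set that is valuable now may block arms that would be more useful later. The greedy policy ignores this and asks the oracle for the best set of available arms. With an exact oracle it obtains half of the optimum, and no efficient algorithm can guarantee more than $1-1/e$ unless P = NP [2]. These bounds leave open whether planning ahead improves the worst-case ratio. We show that it does not. We first list our results and compare them with earlier work, and then give the model and the analysis.

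### A. Main Contributions

- With an exact oracle, it is NP-hard to achieve any ratio above $1/2$ (Theorem 1 with $\alpha=1$). This holds for known unit rewards, deterministic delays and a family whose maximal sets are listed in the input.
- For every $\alpha\in(0,1]$, it is NP-hard to beat $\alpha/(1+\alpha)$ on a class of instances that has a polynomial-time $\alpha$-approximation oracle (Theorem 1). Greedy is therefore optimal for every oracle quality.
- Unless NP = RP, no efficient learning policy has polynomially sublinear approximate regret with respect to a larger ratio (Corollary 1).
- If the oracle is exact and the delays are within a factor $\Delta$ of each other, a randomized algorithm achieves $1/2+c(\Delta)$ with $c(\Delta)>0$ (Theorem 2).

### B. Related Work

With one arm per round, exact planning is NP-hard [4] and greedy achieves $1-1/e$ asymptotically [1]. Related models include recharging rewards [5] and random contexts [6]. Recent results on pinwheel scheduling [7], [8] establish the hardness of exact periodic scheduling, but give no constant gap for our problem. The ratio $1/2$ was recently beaten for online matching with reusable resources [9]. There each request takes a single resource, and the difficulty is that future requests are unknown.

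The closest studies are [2] and [3].

**Comparison to [2].** That paper proves the greedy ratio $\alpha/(1+\alpha)$, also for random delays, and gives a learning policy with logarithmic regret relative to this ratio. It notes that its analysis of greedy is tight, which does not rule out other algorithms. Its $1-1/e$ hardness comes from maximum coverage [10] and gives all arms one delay $d$. Such instances cannot yield more, since repeating a greedy cover by $d$ sets achieves $1-1/e$ on them. To our knowledge, the gap between $1/2$ and $1-1/e$ has not been narrowed since.

**Comparison to [3].** For matroids, and more generally for monotone submodular rewards, [3] obtains $1-1/e$ by correlating the availability of arms over time. Theorem 1 shows that this guarantee does not extend to general downward-closed families.

| Setting | Previously known ratio | This paper |
|---|---|---|
| Exact oracle | between $1/2$ and $1-1/e$ | exactly $1/2$ |
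| $\alpha$-approximation oracle | at least $\alpha/(1+\alpha)$ | exactly $\alpha/(1+\alpha)$ |
| Exact oracle, $d_{\max}\le\Delta d_{\min}$ | at least $1/2$ | at least $1/2+c(\Delta)$ |

*Table I: Best ratio attainable in polynomial time, assuming NP ≠ RP.*

We use several ideas from elsewhere. The encoding of labels by sets follows the partition systems of Feige [10]. An arm that receives random requests behaves as a classical counter with dead time [11]. Telescoping a convex potential over nested partitions is the energy-increment method of Szemerédi [12], and a similar averaging over time scales appears in [13]. Sampling independently from a linear program, the starting point of Section IV, is a standard technique used for example in [6].

Section II gives the model. Section III constructs and analyzes the hard instances. Section IV treats bounded delay ratios, Section V discusses the results, and Section VI concludes.

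## II. System Model

There are $k$ arms. Arm $i$ has a mean reward $\mu_i\in[0,1]$ and a delay $d_i\in\{1,2,\dots\}$. We write $d_{\min}$ and $d_{\max}$ for the extreme delays, and $\mu(A)=\sum_{i\in A}\mu_i$. The family $\mathcal I$ of feasible sets is closed under taking subsets.

A *schedule* of length $T$ is a sequence $A_1,\dots,A_T\in\mathcal I$ such that
$$
i\in A_s\cap A_t,\quad s<t\quad\Longrightarrow\quad t-s\ge d_i .
$$
Its reward is $\sum_t\mu(A_t)$, and $\mathrm{OPT}(T)$ is the largest such reward. Cutting a schedule into pieces gives
$$
\mathrm{OPT}(sT)\le s\,\mathrm{OPT}(T),\qquad s=1,2,\dots \tag{1}
$$

An *$\alpha$-oracle* takes nonnegative arm weights and returns a feasible set with at least $\alpha$ times the maximum weight. It is *exact* if $\alpha=1$. Since $\mathcal I$ is downward closed, the oracle can be restricted to the available arms by giving the others weight zero. The greedy policy does this in every round with weights $\mu$. Throughout, we write
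$$
\varphi(y)=\frac{y}{1+y}.
$$

**Proposition 1** (see [2]). *Greedy earns at least $\varphi(\alpha)\,\mathrm{OPT}(T)$.*

*Proof.* Let $G_t$ and $O_t$ be the greedy and optimal sets in round $t$. The arms of $O_t$ that are available to greedy form a feasible set, so their weight is at most $\mu(G_t)/\alpha$. Charge every other arm of $O_t$ to the greedy play that blocks it. Two optimal plays of arm $i$ are at least $d_i$ rounds apart, so each greedy play is charged at most once. Hence $\mathrm{OPT}(T)\le(1/\alpha+1)\sum_t\mu(G_t)$. ∎

## III. Problem Definition and Analysis

We ask whether a polynomial-time policy can guarantee a ratio above $\varphi(\alpha)$, even if it knows all the parameters and is allowed an additive loss. We use two published results.

A *label cover* instance consists of a simple bipartite graph with sides $V$ and $U$, alphabets $\Sigma_V$ and $\Sigma_U$, and a map $\pi_{vu}:\Sigma_V\to\Sigma_U$ for each edge. All vertices on the same side have the same positive degree. A labeling $\lambda$ satisfies the edge $vu$ if $\pi_{vu}(\lambda(v))=\lambda(u)$.

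**Fact 1** ([14], [15]; see [10] for regularity). *For every $\delta>0$ there is a polynomial-time map from 3SAT formulas to label cover instances whose alphabets depend only on $\delta$. If the formula is satisfiable, some labeling satisfies every edge. Otherwise, every labeling satisfies at most a fraction $\delta$ of the edges.*

**Fact 2** ([16]). *For every prime $p$ and every $\eta>0$ there is a polynomial-time map from 3SAT formulas to lists of linear equations over $\mathbb F_p$. If the formula is satisfiable, some assignment satisfies at least a fraction $1-\eta$ of the equations. Otherwise, every assignment satisfies at most a fraction $1/p+\eta$.*

Fact 2 is needed only for $\alpha<1$.

### A. Construction of the Instances

Fix a rational $\alpha\in(0,1]$ and an integer $q\ge4$, and define the constants
$$
J=q^5,\qquad m_j=q^{2j-1}\ \ (1\le j\le J),\qquad D=m_J,\qquad \delta=q^{-5}D^{-4}.
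$$
Given a formula, apply Fact 1 with this $\delta$ and put $n=|V|$. The time scales are
$$
L_j=q^{2j}n\ \ (0\le j\le J),\qquad T_0=L_J=qDn .
$$
There will be $J$ classes of arms, and class $j$ has delay $d^{(j)}=(q-1)L_{j-1}$. Note that
$$
m_jn=qL_{j-1}=L_j/q,\qquad d^{(j)}\le(m_j-1)n. \tag{2}
$$

We also need a set $C$ and a family $\mathcal C$ of its subsets. If $\alpha=1$, let $C$ be a single point and $\mathcal C=\{\emptyset,C\}$. If $\alpha<1$, apply Fact 2 to the same formula with $p\ge2/\alpha$ and $\eta=\min\{\alpha/2,1/q\}$. Let $C$ be the resulting list, repeated so that $\alpha|C|$ is an integer. A subset of $C$ belongs to $\mathcal C$ if it has at most $\alpha|C|$ elements or if its equations have a common solution. In both cases:

- If the formula is satisfiable, some $C^*\in\mathcal C$ has $|C^*|\ge(1-1/q)|C|$.
- Otherwise, every member of $\mathcal C$ has at most $\alpha|C|$ elements.

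A *star* is a tuple $e=(u;v_0,\dots,v_{D-1})$, where $u\in U$ and the $v_h$ are neighbors of $u$, not necessarily distinct. Let $E$ be the set of stars. By regularity, each $v_h$ of a uniformly random star is uniform on $V$.

For every $e\in E$, $c\in C$, $1\le j\le J$ and function $f:\Sigma_U\to\mathbb Z_D$, create $m_j$ arms of *type* $(e,c,j,f)$. They have reward $1$ and delay $d^{(j)}$.

For a *phase* $h\in\{0,\dots,D-1\}$, a vertex $v\in V$, a label $a\in\Sigma_V$ and $C'\subseteq C$, let $S(h,v,a,C')$ consist of all arms whose types satisfy
$$
v_h=v,\qquad c\in C',\qquad f(\pi_{vu}(a))\equiv h\pmod{m_j}. \tag{3}
$$
The congruence is well defined because $m_j$ divides $D$. The feasible sets are the subsets of the sets $S(h,v,a,C')$ with $C'\in\mathcal C$. Finally, put
$$
R=J\,|E|\,|C|\,D^{|\Sigma_U|}/n\ \ge 1 .
$$

**Proposition 2.** *The instance can be built in polynomial time. Its family has a polynomial-time membership test and a polynomial-time $\alpha$-oracle.*

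*Proof.* Since $D$ and the alphabets are constant, there are polynomially many arms and triples $(h,v,a)$. To test a set $A$, check that $A\subseteq S(h,v,a,C)$ for some triple, and that the elements $c$ occurring in $A$ form a member of $\mathcal C$. The latter takes a count and Gaussian elimination.

For the oracle, split each $S(h,v,a,C)$ according to $c$ and keep the $\alpha|C|$ heaviest parts. This is a feasible set with at least $\alpha$ times the weight of $S(h,v,a,C)$. Return the best set over all triples. ∎

**Proposition 3.** *If the formula is satisfiable, then $\mathrm{OPT}(T)\ge(1-1/q)RT$ for every multiple $T$ of $T_0$.*

*Proof.* Let $\lambda$ satisfy every edge. Divide time into blocks of $n$ rounds, numbered $\beta=0,1,\dots$. In block $\beta$, go through the vertices $v\in V$ in order and play $S(\beta\bmod D,\,v,\,\lambda(v),\,C^*)$.

By (3), an arm of type $(e,c,j,f)$ with $c\in C^*$ is played once in each block with $\beta\equiv f(\lambda(u))\pmod{m_j}$, and in no other block. Its plays are more than $(m_j-1)n$ rounds apart, so the schedule is valid by (2). The $m_j$ arms of this type earn $T/n$ together. Summing over types proves the claim. ∎

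### B. Schedules for an Unsatisfiable Formula

Now suppose that the formula is unsatisfiable, and fix any schedule of length $T_0$. For each round $t$, choose $(h_t,z_t,a_t,C_t)$ with $C_t\in\mathcal C$ and $A_t\subseteq S(h_t,z_t,a_t,C_t)$. Define the lists
$$
\Lambda(h,v)=\{a_t:\ h_t=h,\ z_t=v\}.
$$

**Definition 1.** A star $(u;v_0,\dots,v_{D-1})$ is *clean* if the $D$ sets $\pi_{v_hu}(\Lambda(h,v_h))$ are pairwise disjoint.

**Lemma 1.** *At most a fraction $2/q$ of the stars are not clean.*

*Proof.* See Appendix A. ∎

Fix a pair $(e,c)$. Call round $t$ *relevant* if $z_t=v_{h_t}$ and $c\in C_t$, and give such a round the *color* $\pi_{z_tu}(a_t)$. Let $r(e,c)$ be $n/T_0$ times the number of relevant rounds. A given round is relevant to a uniformly random pair with probability $|C_t|/(n|C|)\le\alpha/n$. Therefore
$$
\mathbb E_{e,c}\,[r(e,c)]\le\alpha. \tag{4}
$$

If $e$ is clean, all relevant rounds of a color $b$ have the same phase $h(b)$. Given $j$ and $f$, call $b$ *marked* if $f(b)\equiv h(b)\pmod{m_j}$. By (3), an arm of type $(e,c,j,f)$ can be played only in relevant rounds whose color is marked. For uniformly random $f$, *the colors are marked independently, each with probability $1/m_j$.*

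It remains to bound how often an arm can be played under such random marks. The coloring itself is arbitrary. In particular, it may repeat colors or bunch the relevant rounds together.

### C. Reward in a Single Window

We begin with a bound for independent requests of unequal probabilities.

**Lemma 2.** *Suppose the indices $1,\dots,K$ are hit independently, with probabilities $p_1,\dots,p_K$. Let $X$ be the expected size of a largest set of hit indices that are pairwise at least $g\ge1$ apart. For every $\theta\ge0$,*
$$
X\le\frac{\theta(K+g-1)+\sum_i(p_i-\theta)^+}{1+(g-1)\theta}.
$$

*Proof.* Scan from left to right. Call an index *free* if it is not among the $g-1$ indices following a selected one, and select every free index that is hit. By induction, the $s$-th selected index is no later than the $s$-th index of any admissible set. The selection is thus a largest one.

Let $w_i$ be the probability that $i$ is free. This event depends only on earlier hits, so
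$$
X=\sum_iw_ip_i\le\theta\sum_iw_i+\sum_i(p_i-\theta)^+ .
$$
The free indices and the runs of $g-1$ indices following the selections are disjoint subsets of $\{1,\dots,K+g-1\}$. Hence $\sum_iw_i\le K+g-1-(g-1)X$. Substituting this proves the lemma. ∎

Split the $T_0$ rounds into consecutive intervals of length $L_j$, called *level-$j$ intervals*. For $j\ge1$, each level-$j$ interval $W$ consists of $q^2$ intervals $I_1,\dots,I_{q^2}$ of level $j-1$, which we call its *cells*.

Two plays of a class-$j$ arm lie in cells whose indices differ by at least $q-1$. In any schedule, therefore,
$$
\text{a class-}j\text{ arm is played at most }q+2\text{ times in }W. \tag{5}
$$

Fix a pair $(e,c)$ with $e$ clean. For an interval $I$, let $N(I)$ be the number of distinct colors in $I$, and let $\rho(I)=nN(I)/|I|$. For $W$ of level $j\ge1$, define $Y(W)$ as $1/q$ times the expected size of a largest set of rounds in $W$ that have marked colors and are pairwise at least $d^{(j)}$ apart. The argument for (5) gives $Y(W)\le1+2/q$.

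Our potential is
$$
F(y)=2y-\varphi(y),\qquad \Psi(W)=\operatorname{avg}_iF(\rho(I_i))-F(\rho(W)),
$$
where $\operatorname{avg}_i$ averages over the cells of $W$. On $[0,\infty)$ the function $F$ is convex and satisfies $F'\ge1$ and $0\le F(y)\le2y$.

**Lemma 3.** *For every interval $W$ of level $j\ge1$,*
$$
Y(W)\le\varphi(\rho(W))+\frac7q+q^4\,\Psi(W).
$$

*Proof.* Call a color *new* in the first cell of $W$ in which it appears. Let $N_i'$ be the number of new colors in $I_i$, and write
$$
\rho_i=\rho(I_i),\qquad \rho_i'=nN_i'/L_{j-1},\qquad y=\rho(W).
$$
Then $\rho_i'\le\rho_i$ and $\operatorname{avg}_i\rho_i'=y$. We measure repetition and bunching, respectively, by
$$
P=\operatorname{avg}_i(\rho_i-\rho_i'),\qquad B=\varphi(y)-\operatorname{avg}_i\varphi(\rho_i').
$$
Both are nonnegative. Since $F'\ge1$,
$$
\Psi(W)=\operatorname{avg}_i\big[F(\rho_i)-F(\rho_i')\big]+\big[\operatorname{avg}_iF(\rho_i')-F(y)\big]\ge P+B. \tag{6}
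$$
If $y>q$, then $Y(W)\le1+2/q\le\varphi(y)+3/q$, and we are done. Assume that $y\le q$.

Say that a cell is *hit* if one of its new colors is marked. Different cells have different new colors, so the hits are independent. By (2), cell $i$ is hit with probability $p_i\le N_i'/m_j=\rho_i'/q$. Likewise, the expected number of cells containing a marked color that is not new there is at most $\sum_i(\rho_i-\rho_i')/q=qP$.

Each round of an admissible set lies in a cell of one of these two kinds, and these cells are at least $q-1$ apart. Apply Lemma 2 with $K=q^2$, $g=q-1$ and $\theta=y/q$. With $s=\operatorname{avg}_i(\rho_i'-y)^+$, it gives
$$
Y(W)\le\frac{(1+1/q)\,y}{1+(1-2/q)\,y}+s+P
\le\frac{q+1}{q-2}\,\varphi(y)+s+P
\le\varphi(y)+\frac6q+s+P. \tag{7}
$$

To bound $s$, use the identity
$$
\varphi(y)+\varphi'(y)(x-y)-\varphi(x)=\frac{(x-y)^2}{(1+x)(1+y)^2}.
$$
Average it over $x=\rho_i'$ and keep only the terms with $\rho_i'\le y$. Since $s$ also equals $\operatorname{avg}_i(y-\rho_i')^+$, Jensen's inequality gives $s^2\le(1+y)^3B$. Consequently,
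$$
s\le\frac1q+\frac{qs^2}{4}\le\frac1q+\frac{q(1+q)^3}{4}B\le\frac1q+q^4B .
$$
Together with (6) and (7), this proves the lemma. ∎

### D. Averaging over the Time Scales

Lemma 3 says that a window can exceed the dead-time value $\varphi$ only by lowering the potential. The total decrease over all scales is bounded.

**Lemma 4.** *For a pair $(e,c)$ with $e$ clean and $r=r(e,c)$,*
$$
\frac1J\sum_{j=1}^J\ \operatorname*{avg}_{W\text{ of level }j}Y(W)\le\varphi(r)+\frac{7+2r}{q}.
$$

*Proof.* At every level, the average of $\rho$ is at most $r$, because an interval has no more colors than relevant rounds. Since $\varphi$ is concave and increasing, the average of $\varphi(\rho)$ is at most $\varphi(r)$.

Let $\Phi_j$ be the average of $F(\rho)$ over the level-$j$ intervals. The average of $\Psi$ at level $j$ equals $\Phi_{j-1}-\Phi_j$. Moreover, $\Phi_0\le2r$ and $\Phi_J\ge0$. By Lemma 3, the left side is at most
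$$
\varphi(r)+\frac7q+\frac{q^4(\Phi_0-\Phi_J)}{J}\le\varphi(r)+\frac{7+2r}{q}.\qquad∎
$$

### E. The Approximation Threshold

**Theorem 1.** *For every $\alpha\in(0,1]$ and $\varepsilon>0$, there is a polynomial-time map from 3SAT formulas to instances, together with numbers $R\ge1$ and $T_0$, with the following properties.*

*(i) All rewards equal $1$. The delays and $T_0$ are polynomially bounded, and $d_{\max}/d_{\min}$ is bounded in terms of $\varepsilon$ alone. Membership and an $\alpha$-oracle are computable in polynomial time. If $\alpha=1$, the feasible sets are the subsets of polynomially many listed sets.*

*(ii) If the formula is satisfiable, then $\mathrm{OPT}(T)\ge(1-\varepsilon)RT$ for every multiple $T$ of $T_0$.*

*(iii) Otherwise, for every such $T$,*
$$
\mathrm{OPT}(T)\le\Big(\frac{\alpha}{1+\alpha}+\varepsilon\Big)RT .
$$

*Proof.* We may assume that $\alpha$ is rational, since $\varphi$ is continuous and an oracle for a slightly larger factor is also an $\alpha$-oracle. Use the construction of Section III-A with $q\ge\max\{4,11/\varepsilon\}$. Part (i) follows from Proposition 2 and $d_{\max}/d_{\min}=q^{2J-2}$. Part (ii) is Proposition 3.

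For (iii), it suffices by (1) to consider a schedule of length $T_0$. For a pair $(e,c)$ and a level-$j$ interval $W$, let $y(e,c,W)$ be $1/q$ times the number of plays in $W$, averaged over the $m_jD^{|\Sigma_U|}$ arms of class $j$ belonging to this pair. Put
$$
Z(e,c)=\frac1J\sum_{j=1}^J\ \operatorname*{avg}_{W\text{ of level }j}y(e,c,W).
$$
There are $T_0/L_j$ intervals of level $j$, and $m_jq/L_j=1/n$ by (2). Hence
$$
\text{reward}=RT_0\;\mathbb E_{e,c}[Z(e,c)]. \tag{8}
$$
If $e$ is clean, then $y(e,c,W)\le Y(W)$ and Lemma 4 applies. In any case, $Z(e,c)\le1+2/q$ by (5). Thus every pair satisfies
$$
Z(e,c)\le\varphi(r(e,c))+\frac{7+2r(e,c)}{q}+\mathbf 1\{e\text{ is not clean}\}.
$$
Take expectations, and use (4), the concavity of $\varphi$ and Lemma 1. The result is $\mathbb E[Z]\le\varphi(\alpha)+11/q$, as required. ∎

The gap persists for arbitrarily long horizons, so additive losses do not help.

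**Corollary 1.** *Let $\gamma>\alpha/(1+\alpha)$ and $\kappa>0$. Suppose a policy runs in time polynomial in the instance size $N$ and the horizon $T$, and has expected reward at least*
$$
\gamma\,\mathrm{OPT}(T)-\mathrm{poly}(N)\,T^{1-\kappa}
$$
*on all instances with a polynomial-time $\alpha$-oracle. Then NP = RP. If the policy is deterministic, then P = NP.*

*Proof.* Choose $\varepsilon$ with $\gamma(1-\varepsilon)\ge\varphi(\alpha)+3\varepsilon$ and apply Theorem 1. Take a polynomially large multiple $T$ of $T_0$ for which the additive loss is at most $\varepsilon RT$. Run the policy, and accept if its reward exceeds $(\varphi(\alpha)+\varepsilon)RT$.

An unsatisfiable formula is never accepted. For a satisfiable formula, the expected reward is at least $(\varphi(\alpha)+2\varepsilon)RT$. The reward never exceeds $2RT$, by (1), (5) and the counting in (8), which hold for any formula. The acceptance probability is therefore at least $\varepsilon/2$, and it is $1$ for a deterministic policy. ∎

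## IV. Extension to Bounded Delay Ratios

The ratio $d_{\max}/d_{\min}$ in Theorem 1 grows as $\varepsilon\to0$. We now show that it must. In this section the oracle is exact, the rewards are known, and $d_{\max}\le\Delta d_{\min}$ for a fixed $\Delta$. The notation of Section III is no longer in use.

Consider the linear program
$$
\mathrm{LP}=\max\Big\{\sum_i\mu_ix_i:\ x\in\operatorname{conv}\{\mathbf 1_A:A\in\mathcal I\},\ \ x_i\le1/d_i\ \text{for all }i\Big\}.
$$
A schedule plays arm $i$ at most $(T+d_{\max})/d_i$ times. Its play counts divided by $T+d_{\max}$ are therefore feasible, and
$$
\mathrm{OPT}(T)\le(T+d_{\max})\,\mathrm{LP}. \tag{9}
$$
By the equivalence of optimization and separation [17, Ch. 6], we can compute in polynomial time an optimal $x$ and a distribution $\mathcal D$ on feasible sets with marginals $x$.

In each round we *request* a set with law $\mathcal D$ and play its available arms. Requests in different rounds may be dependent. Fix an arm, and write $x=x_i$ and $d=d_i$. Let $\xi_t$ indicate that the arm is requested in round $t$, and let $\chi_t$ indicate that it is available.

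**Lemma 5.** *The number $N$ of plays of the arm in $T$ rounds satisfies*
$$
\mathbb E[N]\ge\frac{xT+\sum_{t\le T}\operatorname{Cov}(\chi_t,\xi_t)}{1+(d-1)x}.
$$

*Proof.* We have $N=\sum_t\chi_t\xi_t$, so $\mathbb E[N]=x\sum_t\mathbb E[\chi_t]+\sum_t\operatorname{Cov}(\chi_t,\xi_t)$. Each play blocks at most $d-1$ rounds, so $\sum_t\chi_t\ge T-(d-1)N$. Combine the two relations. ∎

Independent requests make the covariances vanish and give the ratio $1/2$. To gain more, we repeat a few requests after a random lag.

Under independent requests, let $H(u)$ be the probability that the arm is available $u$ rounds after a round in which it is available. Then $H(u)=0$ for $u<0$, $H(0)=1$, and
$$
H(u)=(1-x)H(u-1)+xH(u-d),\qquad u\ge1. \tag{10}
$$
To first order, a repetition at lag $u$ creates a covariance proportional to $H(u)-H(u-1)$. This is negative for $1\le u<d$, so the lag distribution must be chosen with care. One distribution serves all the delays at once.

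**Lemma 6.** *There is an absolute constant $\zeta\in(0,1/2]$ such that, whenever $d\ge1/\zeta$, $Q\ge d/\zeta$ and $1-\zeta\le xd\le1$,*
$$
\sum_{u\ge1}u^3(1-1/Q)^u\,\big(H(u)-H(u-1)\big)\ge\frac{d^3}{100}.
$$

*Proof.* See Appendix B. ∎

The algorithm uses a large integer $K$ and a small $\eta>0$, both depending only on $\Delta$ and specified in Appendix C. If $d_{\min}<1/\eta$, it makes independent requests. Otherwise, it sets
$$
\ell=\lfloor\eta d_{\min}\rfloor,\qquad Q=\lceil d_{\max}/\zeta\rceil,\qquad B=d_{\max}+KQ+\ell,
$$
and divides time into frames of $B$ rounds. Independently in each frame:

1. Draw a lag $u\in\{\ell,\dots,KQ\}$ with probability proportional to $u^3(1-1/Q)^u$.
2. For $1\le s\le\ell$, let the request in position $d_{\max}+u+s$ be a copy of the request in position $d_{\max}+s$.
3. Draw all other requests independently from $\mathcal D$.

**Theorem 2.** *For every $\Delta\ge1$ there is $c(\Delta)>0$ such that, on every instance with an exact oracle and $d_{\max}\le\Delta d_{\min}$, this algorithm has expected reward at least*
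$$
\Big(\frac12+c(\Delta)\Big)\mathrm{OPT}(T)-O_\Delta(k\,d_{\max}).
$$
*It runs in time polynomial in $T$, $d_{\max}$ and the instance size.*

*Proof.* See Appendix C. ∎

## V. Discussion

Theorems 1 and 2 describe the same mechanism from opposite sides. Repeating requests can beat independent sampling over any bounded range of delays. Lemma 4 shows that, on a hard instance, neither repetition nor bunching can give a fixed advantage on most of a large number of scales. With an exact oracle, the best ratio is thus strictly above $1/2$ for each fixed $\Delta$ and, unless NP = RP, tends to $1/2$ as $\Delta\to\infty$.

Deterministic delays are a special case of the random delays of [2], for which greedy also achieves $\alpha/(1+\alpha)$ asymptotically. The threshold is therefore the same in that model. By Corollary 1, the ratio in the regret guarantee of [2] cannot be raised either.

For $\alpha=1$, the function $S\mapsto\max\{\mu(A):A\subseteq S,\ A\in\mathcal I\}$ of our instances is a maximum of polynomially many additive functions, that is, an explicit XOS function. Hence the recurrent welfare problem of [3] has threshold $1/2$ for explicit XOS rewards, compared with $1-1/e$ for submodular rewards.

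## VI. Conclusion and Future Directions

We have shown that the greedy ratio $\alpha/(1+\alpha)$ is the exact polynomial-time threshold for combinatorial blocking bandits, in both planning and learning. In particular, the gap between $1/2$ and $1-1/e$ for exact oracles closes at $1/2$. We have also shown that this value is reached only in the limit of widely separated delays.

Our constants are far from optimized, and the rate at which the best ratio approaches $1/2$ as $\Delta$ grows remains open. The thresholds for specific families, such as matchings and matroids, are not determined by our reduction.

## Appendix A: Proof of Lemma 1

Choose a star uniformly at random. Each round contributes at most one label to one list, so
$$
\sum_h\mathbb E\,|\Lambda(h,v_h)|=\frac1n\sum_{h,v}|\Lambda(h,v)|\le\frac{T_0}{n}=qD .
$$
Put $\ell=q^2D$. By Markov's inequality, the probability that some $\Lambda(h,v_h)$ has more than $\ell$ elements is at most $1/q$.

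Fix $h\ne h'$. Let $p_{hh'}$ be the probability that $\Lambda(h,v_h)$ and $\Lambda(h',v_{h'})$ both have at most $\ell$ elements and have intersecting projections to $u$. Define a random labeling by the following independent choices, using an arbitrary label whenever a list is empty.

- Each $v\in V$ receives a uniform label from $\Lambda(h,v)$.
- Each $u\in U$ picks a uniform neighbor $v'$ and a uniform $a'\in\Lambda(h',v')$, and receives the label $\pi_{v'u}(a')$.

For a uniform edge $vu$, the triple $(u,v,v')$ has the same law as $(u,v_h,v_{h'})$. On the event defining $p_{hh'}$, the edge is satisfied with probability at least $1/\ell^2$. The expected fraction of satisfied edges is thus at least $p_{hh'}/\ell^2$, and Fact 1 gives $p_{hh'}\le\ell^2\delta$.

A union bound shows that the star fails to be clean with probability at most $1/q+D^2\ell^2\delta=2/q$. ∎

## Appendix B: Proof of Lemma 6

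By (10), for $|z|<1$,
$$
\sum_{u\ge0}\big(H(u)-H(u-1)\big)z^u=\frac{1-z}{1-(1-x)z-xz^d}=\frac{1}{1+x\sum_{s=1}^{d-1}z^s}.
$$
Apply $(z\,\partial_z)^3$ and set $z=1-1/Q$. With $M_r=x\sum_{s=1}^{d-1}s^rz^s$, the sum in the lemma equals
$$
-\frac{M_3}{(1+M_0)^2}+\frac{6M_1M_2}{(1+M_0)^3}-\frac{6M_1^3}{(1+M_0)^4}.
$$
The hypotheses give $1-\zeta\le z^s\le1$ for $s<d$. As $\zeta\to0$, it follows that $M_r/d^r\to1/(r+1)$ for $0\le r\le3$, uniformly over the admissible $d$, $Q$ and $x$. The expression divided by $d^3$ therefore converges uniformly to
$$
-\frac1{16}+\frac18-\frac3{64}=\frac1{64}>\frac1{100}.
$$
Any sufficiently small $\zeta$ has the required property. ∎

## Appendix C: Proof of Theorem 2

Choose an integer $K\ge3$ such that $(2\Delta/\zeta)^4\int_K^\infty s^3e^{-s}\,ds\le1/400$, and put
$$
\kappa=\frac1{200}\Big(\frac{\zeta}{2K\Delta}\Big)^4,\qquad \eta=\min\Big\{\frac\zeta4,\frac\kappa{32}\Big\}.
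$$
We show that each arm is played at least $(1/2+c)xT$ times in expectation, for some $c=c(\Delta)\in(0,1/2]$.

If $d_{\min}<1/\eta$, then $d<\Delta/\eta$. The requests are independent, and Lemma 5 gives
$$
\mathbb E[N]\ge\frac{xT}{2-1/d}\ge\Big(\frac12+\frac{\eta}{4\Delta}\Big)xT .
$$

Now let $d_{\min}\ge1/\eta$, and first take $T$ to be a multiple of $B$. We have $\eta d_{\min}/2\le\ell\le\eta d_{\min}$ and $d_{\min}\le B\le4Kd_{\max}/\zeta$. The fraction of rounds with copied requests therefore satisfies
$$
\frac{\eta\zeta}{8K\Delta}\le\frac\ell B\le\eta. \tag{11}
$$
We apply Lemma 5 conditionally on all the lags, and then average over them. Only rounds with copied requests can have nonzero covariance.

**Case 1: $xd<1-\zeta$.** Each covariance is at least $-x$. By (11) and $\eta\le\zeta/4$,
$$
\mathbb E[N]\ge\frac{1-\eta}{2-\zeta}\,xT\ge\Big(\frac12+\frac\zeta8\Big)xT .
$$

**Case 2: $xd\ge1-\zeta$.** Suppose round $t+u$ copies round $t$. Then
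$$
\operatorname{Cov}(\chi_{t+u},\xi_{t+u})=x(1-x)\big[\Pr(\chi_{t+u}=1\mid\xi_t=1)-\Pr(\chi_{t+u}=1\mid\xi_t=0)\big].
$$
Fewer than $\ell$ copied requests lie strictly between $t$ and $t+u$. They are copies of rounds before $t$, so they are independent of $\xi_t$. Replacing them by fresh requests changes each conditional probability by at most $2\ell x$.

After this replacement, all requests strictly between $t$ and $t+u$ are independent of each other and of the past. The value of $\xi_t$ matters only if $\chi_t=1$, so the bracket becomes $\Pr(\chi_t=1)\,[H(u-d)-H(u-1)]$. By (10),
$$
\operatorname{Cov}(\chi_{t+u},\xi_{t+u})\ge(1-x)\Pr(\chi_t=1)\big(H(u)-H(u-1)\big)-4\ell x^2. \tag{12}
$$
The probability $\Pr(\chi_t=1)$ does not depend on the lag of the current frame. The $d-1$ requests preceding $t$ are fresh, and the arm is available if none of them contains it. Hence
$$
(1-x)\Pr(\chi_t=1)\ge(1-1/d)^d\ge1/4. \tag{13}
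$$

It remains to average $H(u)-H(u-1)$ over the lag. Lemma 6 applies, because $d\ge1/\eta\ge1/\zeta$ and $Q\ge d/\zeta$. By (10), $|H(u)-H(u-1)|\le1/d$ for $u\ge1$, and we also have $Q\le2\Delta d/\zeta$.

In the sum of Lemma 6, the terms with $u<\ell$ thus contribute at most $\ell^4/d\le\eta^4d^3\le d^3/400$ in absolute value. The terms with $u>KQ$ contribute at most
$$
\frac{Q^4}{d}\int_K^\infty s^3e^{-s}\,ds\le\frac{d^3}{400}.
$$
The sum over $\ell\le u\le KQ$ is therefore at least $d^3/200$. The normalizing constant of the lag distribution is at most $(KQ)^4\le(2K\Delta d/\zeta)^4$, so
$$
\mathbb E_u\big[H(u)-H(u-1)\big]\ge\kappa/d .
$$
By (12) and (13), the average covariance in each round with a copied request is at least
$$
\frac{\kappa}{4d}-\frac{4\eta}{d}\ge\frac{\kappa}{8d}\ge\frac{\kappa x}{8}.
$$
Lemma 5 and (11) now give
$$
\mathbb E[N]\ge\Big(\frac12+\frac{\kappa\eta\zeta}{128K\Delta}\Big)xT .
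$$

Let $c$ be the smallest of the three gains above. Summing over arms, and ignoring an incomplete last frame, the expected reward is at least $(1/2+c)(T-B)\,\mathrm{LP}$. Since $\mathrm{LP}\le k$ and $B=O_\Delta(d_{\max})$, the theorem follows from (9). ∎
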